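\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}

\title[Two normalized solutions by direct minimization]{Two positive solutions with prescribed masses for a critically coupled Schr\"odinger system: a short proof in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the system
$$
\begin{cases}
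-\Delta u+\lambda_1 u=\mu_1|u|^{p-2}u+\nu\alpha|u|^{\alpha-2}u|v|^\beta,\\
-\Delta v+\lambda_2 v=\mu_2|v|^{q-2}v+\nu\beta|u|^\alpha|v|^{\beta-2}v
\end{cases}
\quad\text{in }\R^N,\ N\geq 3,
$$
with both $L^2$-norms prescribed, where $2<p,q<2+\frac4N$, $\alpha,\beta>1$ and $\alpha+\beta=2^*$. Guo, He, Shuai and Zhong proved that, for small $\nu>0$, there is a positive mountain pass solution besides the local minimizer, and that its energy is less than the local minimum plus the energy of one bubble. We give a short, self-contained proof of their theorem. The energy bound comes from adding to the local minimizer an Aubin--Talenti bubble cut at a fixed height. The cut gains a quantity comparable to the capacity of a small ball, while the net loss is at most a multiple of its volume. No asymptotic expansion, interaction inequality or distinction between dimensions is needed. Both solutions are then found by direct minimization, without Palais--Smale sequences.
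\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}
Two-component nonlinear Schr\"odinger systems describe mixtures of condensates and interacting optical beams. Their flow conserves the mass of each component, so one looks for standing waves $(e^{i\lambda_1t}u,e^{i\lambda_2t}v)$ with given masses and unknown frequencies. For power nonlinearities this is the problem
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u+\lambda_1 u=\mu_1|u|^{p-2}u+\nu\alpha|u|^{\alpha-2}u|v|^\beta&\text{in }\R^N,\\
-\Delta v+\lambda_2 v=\mu_2|v|^{q-2}v+\nu\beta|u|^\alpha|v|^{\beta-2}v&\text{in }\R^N,\\
\|u\|_2^2=a_1,\qquad \|v\|_2^2=b_1.
\end{cases}
\end{equation}
We always assume that
\begin{equation}\label{eq:exponents}
N\geq3,\quad \mu_1,\mu_2,\nu>0,\quad 2<p,q<2+\tfrac4N,\quad \alpha,\beta>1,\quad \alpha+\beta=2^*:=\tfrac{2N}{N-2}.
\end{equation}
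For $w=(u,v)\in H:=H^1(\R^N,\R^2)$ put
$$
K(w):=\|\nabla u\|_2^2+\|\nabla v\|_2^2,\quad
G(w):=\frac{\mu_1}{p}\|u\|_p^p+\frac{\mu_2}{q}\|v\|_q^q,\quad
R(w):=\nu\int_{\R^N}|u|^\alpha|v|^\beta\ud x.
$$
The weak solutions of \eqref{eq:system} are the critical points of
$$
J:=\tfrac12K-G-R\qquad\text{on}\qquad T(a_1,b_1):=\{(u,v)\in H:\|u\|_2^2=a_1,\ \|v\|_2^2=b_1\}.
$$
The term $G$ is mass subcritical and creates a well of negative energy, whereas $R$ makes $J$ unbounded below. One therefore expects a local minimizer and a mountain pass solution. Two remarks describe what is known.

\begin{remark}\label{rem:history}
\leavevmode
\begin{itemize}
\item[(i)] \textbf{One equation.} For the nonlinearity $\mu|u|^{q-2}u+|u|^{2^*-2}u$, Soave \cite{Soave} found the local minimizer and asked for the second solution. It was obtained by Jeanjean and Le \cite{JL} for $N\geq4$ and by Wei and Wu \cite{WW} for $N=3$.
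\item[(ii)] \textbf{Sobolev subcritical coupling.} Gou and Jeanjean \cite{GJ} found both solutions for $2+\frac4N<\alpha+\beta<2^*$, with a further condition on the exponents when $N\geq5$.
\item[(iii)] \textbf{Sobolev critical coupling.} Li, Liu and Zou \cite{LLZ} treated \eqref{eq:exponents} with $p=q$, assuming $p<2+\frac{2}{N-2}$ if $N\geq5$. The whole range \eqref{eq:exponents} was settled by Guo, He, Shuai and Zhong \cite{GHSZ}. Deng and Zhao \cite{DZ} have since adapted the test path of \cite{GHSZ} to weighted systems.
\end{itemize}
\end{remark}

\begin{remark}\label{rem:known}
The hard part of \cite{GHSZ} is a strict upper bound for the mountain pass level. It is proved there by adding a bubble, cut off at a fixed \emph{radius}, to the local minimizer and expanding the energy. The leading terms produced by the normalization of the masses must cancel exactly when $N\leq5$. The cases $N\leq5$ and $N\geq6$ are treated separately, each with its own inequalities for the interaction terms. Compactness is then recovered from a Palais--Smale--Pohozaev sequence, concentration measures and Shibata's coupled rearrangement \cite{Shibata}. The proof below uses none of these steps.
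\end{remark}

\subsection{Main results}
Let $S$ be the sharp Sobolev constant. For $2<r<2^*$ let $\gamma_r:=\frac{N(r-2)}2$, and let $C_r$ be a constant in the Gagliardo--Nirenberg inequality $\|u\|_r^r\leq C_r\|u\|_2^{r-\gamma_r}\|\nabla u\|_2^{\gamma_r}$. Note that $\gamma_p,\gamma_q\in(0,2)$. Given $a,b>0$, set
$$
A:=\frac{\mu_1}pC_p\,a^{\frac{p-\gamma_p}2},\quad
B:=\frac{\mu_2}qC_q\,b^{\frac{q-\gamma_q}2},\quad
e=(e_1,e_2):=\Big(\sqrt{\tfrac{\alpha}{2^*}},\sqrt{\tfrac{\beta}{2^*}}\Big),\quad
\kappa:=\nu e_1^\alpha e_2^\beta S^{-\frac{2^*}2}.
$$
Our only smallness assumption is that $\rho_0>0$ and $\nu>0$ satisfy
\begin{equation}\label{eq:small}
2A\rho_0^{\gamma_p/2}+2B\rho_0^{\gamma_q/2}+2^*\kappa\rho_0^{2^*/2}<\rho_0 .
\end{equation}
If $\rho_0=\rho_0(a,b)$ is fixed large enough, then \eqref{eq:small} holds for all $\nu$ in some interval $(0,\nu_0(a,b))$. Define
\begin{gather*}
m_\nu(a_1,b_1):=\inf\{J(w):w\in T(a_1,b_1),\ K(w)<\rho_0\},\\
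\Lambda:=\frac{2}{N-2}\,\nu^{-\frac{N-2}{2}}\alpha^{-\frac{(N-2)\alpha}{4}}\beta^{-\frac{(N-2)\beta}{4}}S^{\frac N2}.
\end{gather*}
We call a pair \emph{Schwarz symmetric} if both components are nonnegative, radial and radially nonincreasing. The first result provides the local minimizer, as in \cite[Theorem 1.4]{GHSZ}.

\begin{theorem}\label{th:min}
Assume \eqref{eq:exponents} and \eqref{eq:small}, and let $(a_1,b_1)\in(0,a]\times(0,b]$. Then $m_\nu(a_1,b_1)$ is negative and is attained by a positive Schwarz symmetric solution $w_0=(u_0,v_0)$ of \eqref{eq:system}, with $\lambda_1,\lambda_2\geq0$.
\end{theorem}

For $0<\bar\rho\leq\rho_0$, the mountain pass level of \cite[Lemma 3.2]{GHSZ} is
\begin{gather*}
M_\nu(a_1,b_1):=\inf_{\gamma\in\Gamma}\max_{s\in[0,1]}J(\gamma(s)),\\
\Gamma:=\{\gamma\in C([0,1],T(a_1,b_1)):K(\gamma(0))<\bar\rho,\ J(\gamma(1))<2m_\nu(a_1,b_1)\}.
\end{gather*}
We shall see that it does not depend on $\bar\rho$. The second result is the main theorem of that paper, \cite[Theorem 1.10]{GHSZ}.

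\begin{theorem}\label{th:mp}
Under the assumptions of Theorem \ref{th:min}, problem \eqref{eq:system} has a second positive Schwarz symmetric solution $\bar w=(\bar u,\bar v)$, with multipliers $\bar\lambda_1,\bar\lambda_2\geq0$. It is of mountain pass type, and
$$
0<J(\bar w)=M_\nu(a_1,b_1)<m_\nu(a_1,b_1)+\Lambda .
$$
\end{theorem}

\begin{remark}
All parameters allowed in \cite{GHSZ} are covered. In \cite[Lemma 2.2]{GHSZ}, $\rho_0$ and $\nu_0$ are chosen so that, for $\nu<\nu_0$,
$$
A(2\rho_0)^{\gamma_p/2}+B(2\rho_0)^{\gamma_q/2}+\nu S^{-2^*/2}(2\rho_0)^{2^*/2}<\tfrac12\rho_0 .
$$
This implies \eqref{eq:small}, because $\kappa\leq\nu S^{-2^*/2}$ and $x\leq2^x$ for $x=2^*/2$.
\end{remark}

\begin{remark}
Here are the ideas of the proof and their sources.

(1) We add to $w_0$ multiples of $(U-h)_+e$, where $U$ is a concentrating bubble and the \emph{height} $h$ is fixed. The perturbation is supported in a ball of small radius $r$. Removing the tail of $U$ saves Dirichlet energy of order $r^{N-2}$. Nothing is lost in the critical term, because $w_0$ makes up for the constant $h$ that was subtracted. All errors, including the cost of restoring the masses, are bounded by the integral of $CU^2$ over the ball. Since $Cs^2-cs^p$ is bounded above, the subcritical term reduces them to $O(r^N)$. This argument is the main contribution of the paper.

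(2) Testing with a first solution plus a bubble goes back to \cite{BN,Tarantello}. It was used for normalized solutions in \cite{JL,WW}, and we normalize the two components separately as in \cite{GHSZ}. Truncating a bubble by subtracting a constant is also a known device; see \cite{FG}, where the radius is prescribed.

(3) We obtain $\bar w$ by minimizing the maximum of $J$ along dilations. These fibers come from \cite{Jeanjean,Soave}. Relaxing the mass constraints to inequalities is the method of \cite{BM,MS}; see \cite{BDS} for mixed nonlinearities. The use of the Br\'ezis--Lieb lemma in a critical minimization problem follows \cite{BN}. To show that no mass is lost we add the missing mass and lower the energy, as in \cite{GJ,GHSZ}, but with the elementary function $\sqrt{v^2+\psi^2}$ in place of the coupled rearrangement.
\end{remark}

\medskip
\noindent\textbf{Organization.} Theorem \ref{th:min} is proved in Section \ref{sec:local}, together with three lemmas that serve for both solutions. Theorem \ref{th:mp} is proved in Section \ref{sec:mp}.

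\medskip
\noindent\textbf{Notations and conventions.} We fix $(a_1,b_1)\in(0,a]\times(0,b]$ and write
$$
\cT:=T(a_1,b_1),\qquad \cD:=\{(u,v)\in H:\|u\|_2^2\leq a_1,\ \|v\|_2^2\leq b_1\}.
$$
The dilation $(t\star w)(x):=t^{N/2}w(tx)$, $t>0$, preserves both sets. We put
$$
f_w(t):=J(t\star w)=\frac{t^2}2K(w)-\frac{\mu_1}p\|u\|_p^p\,t^{\gamma_p}-\frac{\mu_2}q\|v\|_q^q\,t^{\gamma_q}-R(w)\,t^{2^*}
$$
and $P(w):=f_w'(1)$, so that $P(t\star w)=tf_w'(t)$. Each term of $J$ is of class $C^1$ on $H$, and $J$ is Lipschitz on bounded sets. Besides the Sobolev and Gagliardo--Nirenberg inequalities, we use the following classical facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:sym} Symmetrization $w\mapsto w^*=(|u|^*,|v|^*)$ preserves the $L^r$-norms of the components, and $K(w^*)\leq K(w)$, $R(w^*)\geq R(w)$ \cite[Chapters 3 and 7]{LL}. Hence $f_{w^*}\leq f_w$.
\item\label{F:strauss} The radial subspace of $H^1(\R^N)$ embeds compactly in $L^r(\R^N)$ for $2<r<2^*$ \cite{Strauss}.
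\item\label{F:BL} If $w_n$ is bounded in $H$ and $w_n\to w$ a.e., then $R(w_n)-R(w_n-w)\to R(w)$. This is \cite[Theorem 2]{BL} for $j(u,v)=|u|^\alpha|v|^\beta$. It applies because $j$ is $C^1$ and $2^*$-homogeneous, so that $|j(\xi+\zeta)-j(\xi)|\leq\epsilon|\xi|^{2^*}+C_\epsilon|\zeta|^{2^*}$ for each $\epsilon>0$.
\item\label{F:convex} If $v,\psi\in H^1(\R^N)$, then $\sqrt{v^2+\psi^2}\in H^1(\R^N)$ and $\|\nabla\sqrt{v^2+\psi^2}\|_2^2\leq\|\nabla v\|_2^2+\|\nabla\psi\|_2^2$ \cite[Theorem 7.8]{LL}.
\item\label{F:smp} If $0\leq u\in H^1(\R^N)\setminus\{0\}$, $\lambda\geq0$ and $-\Delta u+\lambda u\geq0$ weakly, then $u$ has a positive lower bound on each ball \cite[Theorem 8.19]{GT}.
\item\label{F:bubble} For $\varepsilon>0$ and $x_0\in\R^N$, the function
$$
U(x)=[N(N-2)]^{\frac{N-2}4}\Big(\frac{\varepsilon}{\varepsilon^2+|x-x_0|^2}\Big)^{\frac{N-2}2}
$$
satisfies $-\Delta U=U^{2^*-1}$ and $\|U\|_{2^*}^{2^*}=S^{N/2}$ \cite{Talenti}.
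\end{enumerate}

\section{The local minimizer}\label{sec:local}

\subsection{Local minimal structure}
The H\"older and Sobolev inequalities give $R(w)\leq\nu S^{-2^*/2}\|\nabla u\|_2^\alpha\|\nabla v\|_2^\beta$. The maximum of $y_1^\alpha y_2^\beta$ on the positive quarter of the unit circle is attained at $e$. Together with the Gagliardo--Nirenberg inequality, this yields
\begin{equation}\label{eq:bounds}
R\leq\kappa K^{2^*/2}\ \text{ on }H,\qquad G\leq AK^{\gamma_p/2}+BK^{\gamma_q/2}\ \text{ on }\cD .
\end{equation}
Both $2J$ and $P$ are at least $K-2G-2^*R$. So by \eqref{eq:small} there is $k_0>0$ such that
\begin{equation}\label{eq:barrier}
J(w)\geq k_0\quad\text{and}\quad P(w)>0\qquad\text{whenever }w\in\cD,\ K(w)=\rho_0 .
\end{equation}
The critical part of the energy is governed by
$$
g(k):=\tfrac12k-\kappa k^{2^*/2},\qquad k\geq0 .
$$
This function increases up to $k_*:=(2^*\kappa)^{-\frac{N-2}2}$ and then decreases to $-\infty$. Inserting the value of $\kappa$ and using \eqref{eq:small}, we find
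\begin{equation}\label{eq:g}
\max g=g(k_*)=\frac{k_*}N=\Lambda,\qquad g>0\ \text{ on }(0,k_*],\qquad \rho_0<k_* .
\end{equation}

\begin{lemma}\label{lem:split}
Let $w_n\in\cD$ be Schwarz symmetric, with $K(w_n)$ bounded. Then there are a Schwarz symmetric $w\in\cD$ and $k\geq0$ such that, along a subsequence,
$$
K(w_n)\to K(w)+k\qquad\text{and}\qquad \liminf_{n\to\infty}f_{w_n}(t)\geq f_w(t)+g(kt^2)\quad\text{for all }t>0 .
$$
\end{lemma}

\begin{proof}
Pass to a subsequence such that $w_n\to w$ weakly in $H$ and a.e., and $K(w_n-w)\to k$. Then $w\in\cD$ is Schwarz symmetric and $K(w_n)\to K(w)+k$. By \ref{F:strauss} and \ref{F:BL},
$$
f_{w_n}(t)=f_w(t)+\tfrac{t^2}2K(w_n-w)-t^{2^*}R(w_n-w)+o(1),
$$
and we conclude by \eqref{eq:bounds}.
\end{proof}

\begin{lemma}\label{lem:mass}
Let $w\in\cD\setminus\cT$ and $L,\eta>0$. Then there is $\tilde w\in\cD\setminus\{0\}$ such that $K(\tilde w)\leq K(w)+\eta$ and $f_{\tilde w}<f_w$ on $(0,L]$.
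\end{lemma}

\begin{proof}
Suppose that $\|v\|_2^2<b_1$; the case $\|u\|_2^2<a_1$ is symmetric. Take $\psi\in H^1(\R^N)$ with $\|\psi\|_2^2=b_1-\|v\|_2^2$. Since $\gamma_q<2$, the function $f_{(0,\psi)}$ is negative near $0$. After replacing $\psi$ by $s\star\psi$ with $s$ small, we have $\|\nabla\psi\|_2^2\leq\eta$ and $f_{(0,\psi)}<0$ on $(0,L]$. Let $\tilde v:=\sqrt{v^2+\psi^2}$ and $\tilde w:=(u,\tilde v)\in\cD\setminus\{0\}$. Then $\tilde v\geq|v|$ and $\tilde v^q\geq|v|^q+|\psi|^q$. With \ref{F:convex}, this gives $K(\tilde w)\leq K(w)+\eta$ and $f_{\tilde w}\leq f_w+f_{(0,\psi)}$.
\end{proof}

\begin{lemma}\label{lem:EL}
Let $w\in\cT$ have nonnegative components. Suppose that $w$ is a local minimizer on $\cD$ of a functional $\Phi$ which is $C^1$ near $w$ in $H$ and satisfies $\Phi'(w)=J'(w)$. Then $w$ is a positive solution of \eqref{eq:system}, with $\lambda_1,\lambda_2\geq0$.
\end{lemma}

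\begin{proof}
The Lagrange multiplier rule on $\cT$ gives \eqref{eq:system}. Since $(su,v)\in\cD$ for $0\leq s\leq1$, we have $0\geq\Phi'(w)(u,0)=-\lambda_1a_1$. Thus $\lambda_1\geq0$, and likewise $\lambda_2\geq0$. Positivity follows from \ref{F:smp}.
\end{proof}

\subsection{Proof of Theorem \ref{th:min}}
Let
\begin{equation}\label{eq:m}
m:=\inf\{J(w):w\in\cD,\ K(w)\leq\rho_0\}.
\end{equation}
This number is finite by \eqref{eq:bounds}. It is negative because $f_w(t)<0$ for $w\neq0$ and small $t$. By \ref{F:sym} there is a Schwarz symmetric minimizing sequence. Lemma \ref{lem:split} with $t=1$ gives a Schwarz symmetric $w_0\in\cD$ and $k\geq0$ with
$$
K(w_0)+k\leq\rho_0,\qquad J(w_0)+g(k)\leq m .
$$
As $g(k)\geq0$ by \eqref{eq:g}, $w_0$ attains $m$. By \eqref{eq:barrier}, $K(w_0)<\rho_0$. Lemma \ref{lem:mass} with $L=1$ and $\eta=\rho_0-K(w_0)$ then shows that $w_0\in\cT$. Hence $m=m_\nu(a_1,b_1)$, and Lemma \ref{lem:EL} with $\Phi=J$ completes the proof. \qed

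\section{The mountain pass solution}\label{sec:mp}

\subsection{Mountain pass structure}
For $w\in\cD\setminus\{0\}$ let $s_w:=(\rho_0/K(w))^{1/2}$, so that $K(s_w\star w)=\rho_0$. Define
$$
F(w):=\sup_{t>0}f_w(t),\qquad M:=\inf_{\cD\setminus\{0\}}F .
$$
The functional $F$ is invariant under dilations. By \eqref{eq:barrier} we have $F(w)\geq f_w(s_w)\geq k_0$, so $M\geq k_0>0$.

\begin{lemma}\label{lem:fiber}
For each $w\in\cD\setminus\{0\}$ there is $t_w\in(s_w,\infty]$ such that $f_w'>0$ on $[s_w,t_w)$ and $f_w'<0$ on $(t_w,\infty)$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $R(w)=0$, then $t_w=\infty$ and $F(w)=\infty$. If $R(w)>0$, then $t_w<\infty$, $f_w''(t_w)<0$ and $F(w)=f_w(t_w)$.
\item If $f_w(L)<m$ for some $L>0$, then $t_w<L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For suitable $c_1,c_2\geq0$,
$$
f_w'(t)/t=K(w)-c_1t^{\gamma_p-2}-c_2t^{\gamma_q-2}-2^*R(w)t^{2^*-2}.
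$$
This is a concave function of $\log t$, and it is positive at $t=s_w$ by \eqref{eq:barrier}. If $R(w)=0$, it is nondecreasing, so $t_w=\infty$ and $F(w)=\infty$. If $R(w)>0$, it tends to $-\infty$ as $t\to\infty$. It then has exactly one zero $t_w>s_w$, and its derivative there is negative. On $(0,s_w)$ it can change sign only from negative to positive, so $f_w\leq\max\{0,f_w(s_w)\}=f_w(s_w)$ there. This proves the first assertion and (i).

If $f_w(L)<m$, then $K(L\star w)>\rho_0$ by \eqref{eq:m}, that is, $L>s_w$. Since $f_w(t)\geq k_0$ for $s_w\leq t\leq t_w$, we get $L>t_w$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\gamma:[\tau,L]\to\cD$ be continuous, with $K(\gamma(\tau))\leq\rho_0$ and $J(\gamma(L))<m$. Then $\max J\circ\gamma\geq M$.
\end{lemma}

\begin{proof}
By \eqref{eq:m} and Lemma \ref{lem:fiber}(ii), $K(\gamma(L))>\rho_0$ and $P(\gamma(L))<0$. At the last time when $K\circ\gamma=\rho_0$, we have $P\circ\gamma>0$ by \eqref{eq:barrier}. At some later time the path therefore meets a point $w$ with $K(w)>\rho_0$ and $P(w)=0$. This means that $s_w<1$ and $f_w'(1)=0$. Hence $t_w=1$ and $J(w)=F(w)\geq M$.
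\end{proof}

\subsection{Estimate of the mountain pass level}

\begin{proposition}\label{prop:level}
We have $M<m+\Lambda$.
\end{proposition}

\begin{proof}
Let $w_0=(u_0,v_0)$ be given by Theorem \ref{th:min}. Choose $0<\tau<L$ such that
\begin{equation}\label{eq:tauL}
K(w_0)^{1/2}+\tau S^{N/4}\leq\rho_0^{1/2},\qquad g(S^{N/2}L^2)\leq0 .
\end{equation}
Fix $x_0$ with $|x_0|=2$ and let $Q:=B_1(x_0)$. Being positive and radially nonincreasing, $u_0$ and $v_0$ lie between two positive constants on $Q$. By \eqref{eq:system}, $\Delta u_0$ and $\Delta v_0$ are bounded on $Q$. Fix $h>0$ such that
\begin{equation}\label{eq:h}
u_0\geq Lh\quad\text{and}\quad v_0\geq Lh\qquad\text{on }Q .
\end{equation}
Below, $\varepsilon>0$ is small and $t\in[\tau,L]$. The letters $C,c$ denote positive constants independent of $\varepsilon$ and $t$.

\smallskip
\noindent\textbf{Step 1: the cut bubble.} With $U$ as in \ref{F:bubble}, put
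$$
\Omega:=\{U>h\},\quad \phi:=(U-h)_+,\quad \theta:=S^{-N/2}\int_\Omega U^{2^*}\ud x\in(0,1),\quad \delta:=\int_\Omega U^2\ud x .
$$
The formula for $U$ shows that $B_\varepsilon(x_0)\subset\Omega\subset B_{C\sqrt\varepsilon}(x_0)\subset Q$, and that $U\geq c\varepsilon^{-\frac{N-2}2}$ on $B_\varepsilon(x_0)$. Hence
\begin{equation}\label{eq:sizes}
|\Omega|\leq C\varepsilon^{\frac N2},\qquad \int_\Omega U^{2^*-1}\ud x\geq c\,\varepsilon^{\frac{N-2}2}.
\end{equation}
Since $U>h$ on $\Omega$, we have $|\Omega|+\|\phi\|_1\leq C\delta$. Also $\delta\leq C$ by H\"older's inequality. Testing $-\Delta U=U^{2^*-1}$ with $\phi\in H_0^1(\Omega)$ gives the identity
\begin{equation}\label{eq:gain}
\|\nabla\phi\|_2^2=\theta S^{N/2}-h\int_\Omega U^{2^*-1}\ud x .
\end{equation}

\smallskip
\noindent\textbf{Step 2: adding it to the minimizer.} Let $w_t=(u_t,v_t):=w_0+t\phi e$. Then $w_t=w_0$ outside $\Omega$. By \eqref{eq:h} and $U>h$,
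\begin{equation}\label{eq:pointwise}
te_1U\leq u_t\leq CU,\qquad te_2U\leq v_t\leq CU\qquad\text{in }\Omega .
\end{equation}
The cross terms in $K(w_t)$ are at most $C\|\phi\|_1$, because $\Delta w_0$ is bounded on $Q$. The contribution of $\Omega$ to $R(w_0)$ and $G(w_0)$ is at most $C|\Omega|$. Using $|e|=1$ and the lower bounds in \eqref{eq:pointwise}, we get
\begin{align*}
K(w_t)&\leq K(w_0)+t^2\|\nabla\phi\|_2^2+C\delta,\\
R(w_t)&\geq R(w_0)+\nu e_1^\alpha e_2^\beta\,t^{2^*}\theta S^{N/2}-C\delta,\\
G(w_t)&\geq G(w_0)+c\int_\Omega U^p\ud x-C\delta .
\end{align*}
Now $\nu e_1^\alpha e_2^\beta t^{2^*}S^{N/2}=\kappa(S^{N/2}t^2)^{2^*/2}$. So by \eqref{eq:gain} and $t\geq\tau$,
\begin{equation}\label{eq:Jwt}
J(w_t)\leq m+\theta g(S^{N/2}t^2)+C\delta-c\int_\Omega U^p\ud x-c\int_\Omega U^{2^*-1}\ud x .
\end{equation}

\smallskip
\noindent\textbf{Step 3: restoring the masses.} Define the continuous path
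$$
\gamma(t):=\Big(\frac{\sqrt{a_1}}{\|u_t\|_2}\,u_t,\ \frac{\sqrt{b_1}}{\|v_t\|_2}\,v_t\Big)\in\cT,\qquad t\in[\tau,L].
$$
By \eqref{eq:pointwise}, $a_1\leq\|u_t\|_2^2\leq a_1+C\delta$ and $b_1\leq\|v_t\|_2^2\leq b_1+C\delta$. Both normalizing factors therefore lie in $[1-C\delta,1]$. The pairs $w_t$ are uniformly bounded in $H$, and $J$ is Lipschitz on bounded sets. Hence $J(\gamma(t))\leq J(w_t)+C\delta$, and \eqref{eq:Jwt} gives
$$
J(\gamma(t))\leq m+\theta g(S^{N/2}t^2)+\int_\Omega\big(CU^2-cU^p\big)\ud x-c\int_\Omega U^{2^*-1}\ud x .
$$
Since $p>2$, the function $Cs^2-cs^p$ is bounded above for $s\geq0$. By \eqref{eq:sizes}, the last two terms add up to at most $C\varepsilon^{\frac N2}-c\,\varepsilon^{\frac{N-2}2}$. Fixing $\varepsilon$ small, we obtain
$$
J(\gamma(t))<m+\theta g(S^{N/2}t^2)\leq m+\Lambda\qquad\text{for all }t\in[\tau,L].
$$
In particular $J(\gamma(L))<m$ by \eqref{eq:tauL}. Also $K(\gamma(\tau))\leq K(w_\tau)\leq\rho_0$, by \eqref{eq:tauL} and $\|\nabla\phi\|_2\leq S^{N/4}$. Lemma \ref{lem:cross} now gives $M\leq\max J\circ\gamma<m+\Lambda$.
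\end{proof}

\subsection{Compactness}

\begin{proposition}\label{prop:attained}
There is a Schwarz symmetric $\bar w\in\cT$ with $t_{\bar w}=1$ and $J(\bar w)=F(\bar w)=M$.
\end{proposition}

\begin{proof}
Take $w_n\in\cD\setminus\{0\}$ with $F(w_n)$ finite and $F(w_n)\to M$. By \ref{F:sym} and a dilation, we may assume that $w_n$ is Schwarz symmetric and $t_{w_n}=1$. Then $K(w_n)>\rho_0$, $P(w_n)=0$, and
$$
M+o(1)=J(w_n)-\tfrac1{2^*}P(w_n)\geq\tfrac1NK(w_n)-G(w_n).
$$
By \eqref{eq:bounds} and $\gamma_p,\gamma_q<2$, the sequence $K(w_n)$ is bounded. Lemma \ref{lem:split} gives a Schwarz symmetric $w\in\cD$ and $k\geq0$ such that $K(w)+k\geq\rho_0$ and
\begin{equation}\label{eq:limit}
f_w(t)+g(kt^2)\leq M\qquad\text{for all }t>0 .
\end{equation}

Suppose that $k>0$, and let $t_*:=(k_*/k)^{1/2}$. By \eqref{eq:limit}, \eqref{eq:g} and Proposition \ref{prop:level},
$$
f_w(t_*)\leq M-\Lambda<m<0 .
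$$
Thus $w\neq0$, and $t_w<t_*$ by Lemma \ref{lem:fiber}(ii). Then $g(kt_w^2)>0$, so \eqref{eq:limit} gives $F(w)=f_w(t_w)<M$. This contradicts the definition of $M$.

Hence $k=0$. It follows that $w\neq0$, and $F(w)=M$ by \eqref{eq:limit}. The pair $\bar w:=t_w\star w$ satisfies $t_{\bar w}=1$ and $J(\bar w)=F(\bar w)=M$.

It remains to show that $\bar w\in\cT$. Since $R(\bar w)>0$, there is $L>0$ with $f_{\bar w}(L)<m$. If $\bar w\notin\cT$, Lemma \ref{lem:mass} gives $\tilde w\in\cD\setminus\{0\}$ with $f_{\tilde w}<f_{\bar w}$ on $(0,L]$. Then $t_{\tilde w}<L$ by Lemma \ref{lem:fiber}(ii), and
$$
F(\tilde w)=f_{\tilde w}(t_{\tilde w})<f_{\bar w}(t_{\tilde w})\leq M,
$$
which is again impossible.
\end{proof}

\subsection{Proof of Theorem \ref{th:mp}}
Let $\bar w$ be given by Proposition \ref{prop:attained}. The map $(t,w)\mapsto f_w'(t)$ is $C^1$ on $(0,\infty)\times H$, and $f_{\bar w}'(1)=0>f_{\bar w}''(1)$. By the implicit function theorem there is a $C^1$ function $\hat t$, defined near $\bar w$ in $H$, with $\hat t(\bar w)=1$ and $f_w'(\hat t(w))=0$. Since $s_{\bar w}<1$, we have $\hat t(w)>s_w$ for $w$ near $\bar w$. So $\hat t(w)=t_w$ if such a $w$ belongs to $\cD$.

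The $C^1$ functional $\Phi(w):=f_w(\hat t(w))$ therefore agrees with $F$ on $\cD$ near $\bar w$, and $\bar w$ is a local minimizer of $\Phi$ on $\cD$. Moreover $\Phi'(\bar w)=J'(\bar w)$, because $f_{\bar w}'(1)=0$. By Lemma \ref{lem:EL}, $\bar w$ is a positive solution of \eqref{eq:system} with $\bar\lambda_1,\bar\lambda_2\geq0$. Its energy satisfies
$$
J(w_0)<0<J(\bar w)=M<m_\nu(a_1,b_1)+\Lambda .
$$

Finally we identify $M$ with the mountain pass level. Since $2m<m$, Lemma \ref{lem:cross} applies to every path in $\Gamma$, so $M_\nu(a_1,b_1)\geq M$. Conversely, take $t_1<1$ small and $t_2>1$ large. After reparametrization, the path $t\mapsto t\star\bar w$, $t\in[t_1,t_2]$, belongs to $\Gamma$. The maximum of $J$ on it is $M$ and is attained at $\bar w$. Hence $M_\nu(a_1,b_1)=M=J(\bar w)$. \qed

\begin{remark}
The same structure shows that $w_0$ is a ground state, as in \cite[Theorem 1.6]{GHSZ}. Every solution $w$ of \eqref{eq:system} satisfies the Pohozaev identity $P(w)=0$. If $K(w)\leq\rho_0$, then $J(w)\geq m$. Otherwise $t_w=1$ and $J(w)\geq M>m$.
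\end{remark}

\end{document}
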